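\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[left=30mm,top=25mm,right=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\GoG}{\mathfrak{G}}
\newcommand{\Gall}{\GoG_{\circ}}
\newcommand{\Glab}{\GoG_{\circ}^{\mathrm{lab}}}
\newcommand{\Gsch}{\GoG_{\circ}^{\mathrm{Sch}}}
\newcommand{\Gdart}{\GoG_{\to}^{\mathrm{lab}}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{A short construction of invariant Schreier decorations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of T\'oth's theorem that every $2d$-regular unimodular random network has an invariant random Schreier decoration. Each vertex labels its half-edges at random with the generators of the free group and their inverses. A single random operation, repeated, removes the disagreements between neighbors. The only combinatorial fact we need is that a union of two matchings is bipartite. The proof uses no graphings, no balanced orientations and no edge coloring theorems.
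\end{abstract}

\section{Introduction}\label{section:intro}

A \emph{Schreier decoration} of a $2d$-regular graph assigns to each edge a direction and one of $d$ colors, so that each color enters and leaves each vertex exactly once. The color classes are then permutations of the vertices, and the graph becomes a Schreier graph of the free group $F_d$. Finite $2d$-regular graphs have such decorations by Petersen's $2$-factor theorem \cite{Pet}. The purpose of this paper is to give a simple proof of the following generalization.

\begin{theorem}[T\'oth \cite{Tot}]\label{theorem:main}
Let $\mu$ be a unimodular random rooted graph that is almost surely $2d$-regular. Then $\mu$ has an invariant random Schreier decoration.
\end{theorem}

We explain the conclusion here, and recall unimodularity in Section~\ref{section:preliminaries}. Write $\Gall$ for the space of connected rooted $2d$-regular graphs, $\Gsch$ for the space of connected rooted Schreier graphs of $F_d$, and $\Phi$ for the map that erases decorations. The group $F_d$ acts on $\Gsch$ by moving the root.

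\begin{definition}
An \emph{invariant random Schreier decoration} of $\mu$ is an $F_d$-invariant Borel probability measure $\mu'$ on $\Gsch$ with $\Phi_*\mu'=\mu$.
\end{definition}

Such measures $\mu'$ correspond to invariant random subgroups of $F_d$ in the sense of Ab\'ert, Glasner and Vir\'ag \cite{AGV}. Cannizzo \cite{Can} showed that $\Phi_*\mu'$ is unimodular whenever $\mu'$ is invariant, so the hypothesis of Theorem~\ref{theorem:main} is necessary. For limits of finite graphs the theorem follows from Petersen's by compactness. The Aldous--Lyons conjecture is false \cite{BCLV,BCV}, however, so finite approximations are not available in general.

\medskip

We know of two earlier proofs. Both first find a balanced orientation and then color the edges of an auxiliary bipartite graph. T\'oth \cite{Tot} builds a random orientation by removing cycles and treating the remaining forest separately. He encodes it in a graphing, derives an approximate K\H{o}nig theorem from the work of Cs\'oka, Lippner and Pikhurko \cite{CLP}, and takes a weak limit. Greb\'ik \cite{Gre} gave a shorter argument, which also applies to non-invariant measures. He orients approximately using a Borel decomposition into cycles and paths. For the coloring he starts from the approximate Vizing theorem of \cite{GP} and makes one color rare by switching alternating paths. An ultraproduct then gives Theorem~\ref{theorem:main}.

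We treat directions and colors together. Let $S=\{a_1^{\pm1},\dots,a_d^{\pm1}\}$ consist of the generators of $F_d$ and their inverses. In a \emph{labeling}, every vertex distributes the $2d$ letters of $S$ bijectively among its $2d$ half-edges. An edge is \emph{good} if its two halves carry mutually inverse letters, and \emph{bad} otherwise. A Schreier decoration is the same thing as a labeling with no bad edges: an edge has color $i$ and points away from the half labeled $a_i$.

Call a random labeling \emph{canonical} if its law depends measurably on the unrooted graph and respects isomorphisms (see Definition~\ref{definition:canonical}).

\begin{theorem}\label{theorem:labelings}
For every $n\ge0$ there is a canonical random labeling of the connected $2d$-regular graphs in which each edge is bad with probability at most
\[
\varepsilon_n=\Big(1-\frac1{4d^2}\Big)^n .
\]
\end{theorem}

The construction starts from a uniformly random labeling. At each step we pick two letters at random and rearrange them, and their inverses, along alternating paths. No good edge is ever spoiled, and each bad edge is repaired if the right two letters are picked. Theorem~\ref{theorem:main} follows by a weak limit. The same limit gives a statement about individual graphs, which need not be unimodular.

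\begin{corollary}\label{corollary:aut}
The set of Schreier decorations of any connected $2d$-regular graph $G$ carries an $\Aut(G)$-invariant probability measure.
\end{corollary}

Several ingredients are borrowed. Switching along alternating paths goes back to Kempe and to K\H{o}nig \cite{Kon}. Picking two colors at random and tossing a coin for each two-colored component is the dynamics of Wang, Swendsen and Koteck\'y \cite{WSK} for sampling colorings. The final weak limit follows \cite{Tot}. What we add is a version of this dynamics on half-edges, which needs no valid decoration to start from and replaces both stages of the earlier proofs.

\begin{remark}
We toss one coin for each alternating path, even if the path is infinite. This is why the lengths of the paths never have to be controlled. It also means that our construction is not a factor of i.i.d., and that it does not reprove the results of \cite{Tot,Gre} on coloring a given graphing measurably. Some non-local randomness is unavoidable: for each $d$ there is a transitive $2d$-regular graph with no factor of i.i.d.\ Schreier decoration \cite{BHT}.
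\end{remark}

Section~\ref{section:preliminaries} fixes the definitions. Section~\ref{section:repair} describes the repair step and proves Theorem~\ref{theorem:labelings}. Theorem~\ref{theorem:main} and Corollary~\ref{corollary:aut} are deduced in Section~\ref{section:proof_of_main}.

\section{Labelings, unimodularity and local convergence}\label{section:preliminaries}

\subsection{Darts and labelings}

We allow loops and multiple edges. Every edge, including a loop, consists of two half-edges or \emph{darts} $e$ and $\bar e$, each the \emph{reverse} of the other. The vertex to which $e$ is attached is its \emph{tail} $e^-$, and the \emph{darts at} $v$ are those with tail $v$. Isomorphisms act on vertices and darts, preserving tails and reversal. From now on $G$ is connected and has $2d$ darts at each vertex.

Thus a labeling is a map $c$ from the darts to $S$ that is a bijection on the darts at each vertex, and the edge $\{e,\bar e\}$ is good if $c(\bar e)=c(e)^{-1}$.

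\subsection{Local convergence}

Let $\Glab$ be the space of rooted labeled graphs $(G,c,o)$, and $\Gdart$ the space of labeled graphs $(G,c,e)$ with a distinguished dart, both taken up to isomorphism. All our spaces carry the local topology, in which two points are close if large balls around their roots are isomorphic. There are finitely many types of ball of each radius, so these spaces are compact and metrizable; see \cite{AL}. We view $\Gsch$ as a closed subset of $\Glab$, and the map $\Phi\colon\Glab\to\Gall$ is continuous.

A dart is determined by its tail and its label, so we identify
\[
\Gdart=\Glab\times S,\qquad (G,c,e)\longleftrightarrow\big((G,c,e^-),\,c(e)\big).
\]
Reversing the distinguished dart is a continuous involution $\iota$ of this space. (It is the analogue of the rotation map of \cite{RVW}.) For $x\in\Gsch$, the graph $s.x$ is obtained by moving the root across the dart labeled $s$. All edges of $x$ are good, so
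\begin{equation}\label{eqn:iota}
\iota(x,s)=(s.x,\,s^{-1})\qquad\text{for }x\in\Gsch,\ s\in S.
\end{equation}

\subsection{Unimodularity and canonical labelings}

Let $(G,o)$ have law $\mu$ and let $e$ be a uniformly random dart at $o$. The measure $\mu$ is \emph{unimodular} if $(G,e)$ and $(G,\bar e)$ have the same law. This is the usual involution invariance \cite{AL,Tot}: the root and a random neighbor, chosen with multiplicity, can be exchanged.

\begin{definition}\label{definition:canonical}
A \emph{canonical random labeling} assigns to each $G$ a probability measure $\lambda^G$ on the labelings of $G$ so that
\begin{enumerate}
\item every isomorphism $G\to G'$ takes $\lambda^G$ to $\lambda^{G'}$;
\item for every continuous $f\colon\Gdart\to\mathbb R$, the function
\[
(G,e)\mapsto\int f(G,c,e)\,d\lambda^G(c)
\]
is Borel.
\end{enumerate}
\end{definition}

By the first condition, the integral depends only on the isomorphism class of $(G,e)$. The second condition lets us sample $c$ from $\lambda^G$ when $G$ itself is random.

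\section{Repairing edges}\label{section:repair}

In this section we prove Theorem~\ref{theorem:labelings}. The graph $G$ is deterministic and has no root.

\subsection{The repair step}

Fix a labeling $c$ and two distinct letters $s,t\in S$. Put $A=\{s,t\}$ and $A^{-1}=\{s^{-1},t^{-1}\}$. These sets are equal if $t=s^{-1}$, and disjoint otherwise. Call a dart \emph{active} if its label lies in $A\cup A^{-1}$. Define a graph $H$, whose vertices are the active darts, by two rules.
\begin{enumerate}
\item[(V)] At each vertex of $G$, join the two darts with labels in $A$, and join the two darts with labels in $A^{-1}$.
\item[(E)] Join $e$ to $\bar e$ whenever $c(e)\in A$ and $c(\bar e)\in A^{-1}$.
\end{enumerate}
Each rule defines a matching. A cycle of $H$ must alternate between the two matchings, so $H$ is bipartite. Every component of $H$, finite or infinite, therefore has exactly two proper colorings by $\{0,1\}$. Choose one by a fair coin, independently for each component, and call the resulting coloring $\chi$.

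Give each active dart $e$ the new label $c'(e)$ shown in the table, and leave the other labels unchanged.
\[
\begin{array}{l|cc}
 & \chi(e)=0 & \chi(e)=1\\ \hline
c(e)\in A & s & t\\
c(e)\in A^{-1} & t^{-1} & s^{-1}
\end{array}
\]
When $A=A^{-1}$ the two rows coincide, so $c'$ is well defined. We call the passage from $c$ to $c'$ the \emph{$(s,t)$-repair}.

\begin{lemma}\label{lemma:repair}
For every outcome of the coins, $c'$ is a labeling. Every edge that is good for $c$ is good for $c'$, and so is every edge with $c(e)=s$ and $c(\bar e)=t^{-1}$.
\end{lemma}

\begin{proof}
Darts joined in $H$ have opposite colors. By (V), the two darts at a vertex that had labels in $A$ receive the two different letters of $A$, and likewise for $A^{-1}$. So $c'$ is a labeling.

Suppose that $c(e)\in A$ and $c(\bar e)\in A^{-1}$. By (E), the pair $(c'(e),c'(\bar e))$ is $(s,s^{-1})$ if $\chi(e)=0$, and $(t,t^{-1})$ if $\chi(e)=1$. In both cases the edge is good for $c'$. This covers the edges labeled $(s,t^{-1})$ and all good edges that have an active dart. The remaining good edges keep their labels.
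\end{proof}

\subsection{Iterating the repair}

\begin{proof}[Proof of Theorem~\ref{theorem:labelings}]
Define $c_0$ by choosing a uniformly random bijection at each vertex, independently. Given $c_n$, choose an ordered pair $(s,t)$ of distinct letters uniformly at random, one pair for the whole graph, and let $c_{n+1}$ be the result of the $(s,t)$-repair. Each step uses fresh randomness. Let $\lambda_n^G$ be the law of $c_n$.

Suppose the edge $\{e,\bar e\}$ is bad for $c_n$. Then the letters $c_n(e)$ and $c_n(\bar e)^{-1}$ are distinct, and they are chosen as $(s,t)$ with probability at least $1/(4d^2)$. By Lemma~\ref{lemma:repair}, the edge then becomes good, and a good edge stays good forever. By induction, each edge is bad for $c_n$ with probability at most $\varepsilon_n$.

The construction refers only to the graph structure, so it respects isomorphisms. It remains to check measurability. The law of $c_0$ near the root depends only on a ball around the root. Since Borel kernels compose, it suffices to show that the $(s,t)$-repair is a Borel Markov kernel on $\Gdart$. The law of $\chi$ on a finite set of active darts is determined by which pairs of them are connected in $H$, and by the parities of the connecting paths. Let $H_k$ be the part of $H$ in the ball of radius $k$ around the root. For large $k$ these data are the same in $H_k$ as in $H$. Hence the probability that the repair produces a given ball around the root is the limit, as $k\to\infty$, of the same probability computed with $H_k$. The latter is a locally constant function on $\Gdart$, so the limit is Borel.
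\end{proof}

\section{Proof of the main theorem}\label{section:proof_of_main}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Sample $(G,o)$ from $\mu$ and then $c_n$ from $\lambda_n^G$. Let $\mu_n$ be the law of $(G,c_n,o)$. By compactness, a subsequence of $(\mu_n)$ converges weakly to a probability measure $\mu'$ on $\Glab$. Since $\Phi$ is continuous and $\Phi_*\mu_n=\mu$, we have $\Phi_*\mu'=\mu$.

The event that the ball of radius $r$ around the root contains a bad edge is clopen. Its $\mu_n$-measure is at most $N_r\varepsilon_n$, where $N_r=N_r(d)$ bounds the number of edges in such a ball. So its $\mu'$-measure is $0$ for every $r$, and $\mu'$ is concentrated on $\Gsch$.

To prove invariance, let $e$ be a uniformly random dart at $o$, chosen independently of the labeling, and let $u$ be the uniform measure on $S$. As $c_n$ is a bijection on the darts at $o$, the triple $(G,c_n,e)$ has law $\mu_n\times u$. For a continuous function $f$ on $\Gdart$ put $F(G,e)=\int f(G,c,e)\,d\lambda_n^G(c)$. Unimodularity gives
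\[
\int f\,d(\mu_n\times u)=\mathbb E\,F(G,e)=\mathbb E\,F(G,\bar e)=\int f\circ\iota\;d(\mu_n\times u).
\]
Both $f$ and $f\circ\iota$ are continuous, so the identity passes to the limit. Thus $\iota$ preserves $\mu'\times u$. For a Borel set $B\subseteq\Gsch$ and $s\in S$, equation \eqref{eqn:iota} shows that $\iota$ maps $B\times\{s\}$ onto $s.B\times\{s^{-1}\}$. Therefore $\mu'(s.B)=\mu'(B)$, and $\mu'$ is $F_d$-invariant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:aut}]
The labelings of $G$ form a compact metrizable space in the product topology, and $\Aut(G)$ acts on it by homeomorphisms. Each $\lambda_n^G$ is invariant, hence so is any subsequential weak limit. In the limit, each of the countably many edges is bad with probability $\lim_n\varepsilon_n=0$.
\end{proof}

\end{document}
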